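# Rational homotopy classes of long knots from a reversal and a signed sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scannell and Sinha proved, with a computer calculation, that the space of long knots in $\mathbb R^4$ has nonzero rational homotopy groups in degrees $2,3,4,5,6$. We give a short proof by hand. Four of the classes come from counting dimensions, using the involution that reverses the order of the points of a configuration. The fifth is detected by a signed sum over permutations. The proof works in every even ambient dimension at least four.

## 1. The theorem and earlier proofs

Fix an odd integer $k\ge3$. Let $K$ be the space of embeddings of $[0,1]$ in $\mathbb R^k\times[0,1]$ whose endpoints and end tangent vectors are those of the straight knot $\{0\}\times[0,1]$. All homotopy groups are tensored with $\mathbb Q$.

In the free Lie algebra on $x_{1n},\dots,x_{n-1,n}$, let $N^n_d$ be the span of the brackets of length $d$ in which every generator occurs. We call $d$ the *weight*.

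**Theorem.**

**(A)** There is a spectral sequence converging to $\pi_*K$ with $E^1_{-n,\,d(k-1)+1}=N^n_d$, apart from one additional entry $E^1_{-1,k}=\mathbb Q$. All other entries vanish. In particular, $E^1_{-n,q}=0$ for $q<n(k-1)+2-k$. Each row of weight $d>2$ has Euler characteristic zero.

**(B)** The group $\pi_jK$ is nonzero for
$$j=2k-4,\quad 3k-6,\quad 3k-5,\quad 5k-10,\quad 5k-9 .$$
For $k=3$ these degrees are $2,3,4,5,6$.

Part (A), and part (B) for $k=3$, are the main theorems of Scannell and Sinha [SS]. The difficulty lies in (B).

**Earlier proofs.** The proof in [SS] writes $d^1$ in Hall bases by means of three rewriting algorithms. Weight 3 is done by hand. Degrees 5 and 6 depend on computer calculations, beginning with the ranks in the weight 5 complex
$$\mathbb Q^6\to\mathbb Q^{30}\to\mathbb Q^{48}\to\mathbb Q^{24}.$$

Later work gives a route without a computer, and much more information, but needs much more theory. Arone, Lambrechts, Turchin and Volić [ALTV] deduced collapse at $E^2$ from Kontsevich's formality theorem. Turchin [T] split the complex by a Hodge decomposition, found the Euler characteristics of the summands, and identified their cohomology with the homology of hairy graph complexes; see also [ArT]. In that language, a class of degree 5 comes from the one-loop graph with five hairs. A class of degree 6 comes from the two-loop computation of Conant, Costello, Turchin and Weed [CCTW, Theorem 5.16].

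**What is new.** The contribution is the proof of (B). It computes no matrix of a differential. It uses no formality, collapse theorem, graph complex or Hodge decomposition. The class of degree 6 comes from the inequality $24-8>18-3$. The class of degree 5 is detected by a sum of sixteen small integers. We prove the theorem above in full, but do not reproduce the table of exact $E^2$ ranks in [SS].

**Inputs and credit.** Like [SS], we start from Sinha's model for knot spaces and the classical homotopy Lie algebra of a configuration space. We also use three textbook facts about free Lie algebras, each stated where it is needed. No result of [SS] is assumed.

Several ideas are borrowed. Turchin [T] bounded ranks by splitting the complex according to symmetry, and reversal gives a coarse version of his splitting. Lemma 2 is Furusho's observation that the pentagon equation implies antisymmetry [F]. Lemma 4 is a form of the calculus of special derivations and their divergence [D, AlT]. Symmetries acting by weights were used to rule out differentials in this spectral sequence in [BH]. We prove everything we need from these ideas.

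## 2. The complex, and the proof of (A)

**Sinha's model** [S]. There is a cosimplicial space $C^\bullet$ with
$$C^n\simeq \operatorname{Conf}_n(\mathbb R^{k+1})\times(S^k)^n .$$
The coordinates on $C^n$ are the positions of $n$ points and the two fixed endpoints, a unit tangent vector at each, and the directions between pairs. A coface repeats a point, using its tangent vector as the direction between the two copies. A codegeneracy forgets a point.

The homotopy spectral sequence of $C^\bullet$ converges to $\pi_*K$. Its term $E^1_{-n,q}$ is the common kernel of the codegeneracies on $\pi_qC^n$. The first differential is the alternating sum of the cofaces, and
$$d^r:E^r_{-n,q}\longrightarrow E^r_{-n-r,\,q+r-1}.$$

**The braid Lie algebra.** For a finite set $S$, let $\mathfrak t_S$ have generators $x_{ij}=x_{ji}$ of weight 1, for distinct $i,j\in S$. Its relations are
$$[x_{ij},x_{lm}]=0,\qquad [x_{ij},x_{il}+x_{jl}]=0,$$
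where different letters denote different labels. Write $\mathfrak t_n$ when $S=\{1,\dots,n\}$.

It is classical [FN, CG] that $\mathfrak t_n$ is the homotopy Lie algebra of $\operatorname{Conf}_n(\mathbb R^{k+1})$, with weight $d$ lying in $\pi_{d(k-1)+1}$. Moreover, the kernel of forgetting the point $n$ is free on the $x_{in}$.

We recall the reason. The class $x_{ij}$ is the point $i$ orbiting the point $j$. Each relation holds because the two orbits involved can be performed simultaneously. The relations show that the subalgebra generated by the $x_{in}$ is an ideal with quotient $\mathfrak t_{n-1}$. On the other hand, forgetting the point $n$ is a fibration with a section. Its fibre is homotopy equivalent to a wedge of spheres, whose homotopy Lie algebra is free on the $x_{in}$. Induction on $n$ gives both assertions.

A partially defined map $\varphi$ from $T$ to $S$ induces a homomorphism
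$$\varphi^*:\mathfrak t_S\to\mathfrak t_T,\qquad \varphi^*x_{ij}=\sum_{\varphi(a)=i,\ \varphi(b)=j}x_{ab}.$$
These homomorphisms are compatible with composition. They include forgetting a label, adding an unused label, and doubling a label.

The cofaces $\partial^i:\mathfrak t_n\to\mathfrak t_{n+1}$ are of this form. For $1\le i\le n$, the coface $\partial^i$ doubles $i$ into $i,i+1$. The cofaces $\partial^0$ and $\partial^{n+1}$ add an unused first or last label. To see this, it suffices to look at $\pi_k$, where a class is determined by the degrees of its direction coordinates. Put $\delta=\sum_{i=0}^{n+1}(-1)^i\partial^i$.

**Proof of (A).** The kernel of forgetting $n$ is free on the $x_{in}$. On this kernel, forgetting $i$ sets $x_{in}=0$. So the common kernel of the forgetful maps on $\mathfrak t_n$, in weight $d$, is $N^n_d$. In particular, $N^n_d$ is stable under all permutations of the $n$ labels.

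As $k$ is odd, each factor $S^k$ contributes just one central class of weight 1. These classes contribute to the common kernel only when $n=1$. This identifies $E^1$. From the definition of $N^n_d$,
$$N^n_d=0\ \text{ if } n>d+1,\qquad N^n_d=0\ \text{ if } d\ge2 \text{ and } n\le2. \tag{1}$$
The first statement is the vanishing line.

Witt's formula gives the dimension in weight $d$ of the free Lie algebra on $m$ generators. Sorting brackets by the set of generators they contain, we obtain
$$\frac1d\sum_{e\mid d}\mu(d/e)\,m^e=\sum_{j=1}^d\binom mj\dim N^{j+1}_d . \tag{2}$$
This is an identity of polynomials in $m$, so we may put $m=-1$. The right side becomes the Euler characteristic, up to sign. The left side, multiplied by $d$, becomes
$$-\sum_{e\mid d}\mu(d/e)+2\sum_{e\mid d,\ e\text{ even}}\mu(d/e).$$
Both sums vanish for $d>2$. ∎

For later use, the cases $d=2,3,5$ of (2) are
$$\frac{m^2-m}2=\binom m2,\qquad \frac{m^3-m}3=2\binom m2+2\binom m3,$$
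$$\frac{m^5-m}5=6\binom m2+30\binom m3+48\binom m4+24\binom m5. \tag{3}$$
Write $H^n_d$ for the cohomology of $(N^\bullet_d,\delta)$ at $N^n_d$.

## 3. Four classes by counting

Let $\sigma$ be the involution of $\mathfrak t_n$ that reverses the labels: $i\mapsto n+1-i$. Then $\sigma\partial^i=\partial^{n+1-i}\sigma$, so
$$\sigma\delta=(-1)^{n+1}\delta\sigma\quad\text{on }\mathfrak t_n. \tag{4}$$

**Lemma 1.** The traces of $\sigma$ on $N^3_3,N^4_3$ are $0,2$. Its traces on $N^3_5,N^4_5,N^5_5,N^6_5$ are $0,6,0,8$.

*Proof.* Put $z=x_{1n}$, and put $a_i=x_{in}$, $b_i=x_{1i}$ for $1<i<n$. Let $I\subset\mathfrak t_n$ consist of the elements killed both by forgetting $1$ and by forgetting $n$. This is a $\sigma$-stable ideal. It is also the ideal generated by $z$ in the free Lie algebra on $z$ and the $a_i$. Lazard's elimination theorem [B, Ch. II, §2.9] says that this ideal is a free Lie algebra on the elements
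$$z_w=\operatorname{ad}a_{i_1}\cdots\operatorname{ad}a_{i_r}(z),$$
where $w=i_1\cdots i_r$ runs over all words in $2,\dots,n-1$, including the empty word.

The $z_w$ therefore form a basis of $V=I/[I,I]$. On $V$, the operators $\operatorname{ad}a_i$ and $\operatorname{ad}b_j$ commute, because $[a_i,b_j]\in I$. Also $[b_i,z]=-[a_i,z]$. Since $\sigma z=z$ and $\sigma a_i=b_{\sigma(i)}$, it follows that in $V$
$$\sigma z_w=(-1)^r z_{w^*},\qquad w^*=\sigma(i_r)\cdots\sigma(i_1).$$

Let $m=n-2$, and let $\varepsilon\in\{0,1\}$ be the number of labels fixed by $\sigma$. There are $m^s$ words with $w=w^*$ of length $2s$, and $\varepsilon m^s$ of length $2s+1$. So the weight-graded trace $\chi(t)$ of $\sigma$ on $V$ satisfies
$$\chi(t)=\frac{t-\varepsilon t^2}{1-mt^2},\qquad 1-\chi(t)=\frac{1-t-pt^2}{1-mt^2},\qquad p=m-\varepsilon .$$

The lower central series of $I$ is $\sigma$-stable, and its quotients are the Lie powers $\mathrm{Lie}^r(V)$. The character form of Witt's formula [R, Ch. 8] states that
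$$\operatorname{tr}\big(g\mid \mathrm{Lie}^r(V)\big)=\frac1r\sum_{e\mid r}\mu(e)\operatorname{tr}(g^e\mid V)^{r/e}.$$
Apply it to $g=\sigma\,t^{\text{weight}}$ and sum over $r$. The terms with $e=1$ give $-\log(1-\chi(t))$.

Let $d$ be an odd prime. The only other contribution to $t^d$ is $-1/d$, from $e=r=d$. The series $\log(1-mt^2)$ has only even powers. So the trace of $\sigma$ on the weight $d$ part of $I$ is
$$T_n=-\frac1d+[t^d]\sum_{r\ge1}\frac{(t+pt^2)^r}{r}
=\begin{cases}p,&d=3,\\ p+p^2,&d=5.\end{cases}$$
For $n=3,4,5,6$ we have $p=0,2,2,4$.

Finally, sort the brackets in $I$ by the set $S\supseteq\{1,n\}$ of labels they contain. The summand for $S$ is the common kernel of the forgetful maps on $\mathfrak t_S$, a copy of $N^{|S|}_d$. The involution carries it to the summand for $\sigma S$. Thus only sets with $\sigma S=S$ contribute to the trace. Writing $\tau_n=\operatorname{tr}(\sigma\mid N^n_d)$, we get
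$$T_3=\tau_3,\qquad T_4=\tau_4,\qquad T_5=\tau_3+\tau_4+\tau_5,\qquad T_6=2\tau_4+\tau_6 .$$
The left sides are $0,2,2,4$ for $d=3$, and $0,6,6,20$ for $d=5$. This gives the stated values. ∎

**Lemma 2.** If $u\in N^3_d$ and $\delta u=0$, then $\sigma u=-u$.

*Proof.* Put $a=x_{12}$ and $b=x_{23}$. The element $x_{12}+x_{13}+x_{23}$ is central in $\mathfrak t_3$. So $u=\psi(a,b)$ for a Lie polynomial $\psi$ with no linear term, and $\sigma u=\psi(b,a)$. We have
$$\begin{aligned}\delta u={}&\psi(x_{23},x_{34})-\psi(x_{13}+x_{23},x_{34})+\psi(x_{12}+x_{13},x_{24}+x_{34})\\&-\psi(x_{12},x_{23}+x_{24})+\psi(x_{12},x_{23}).\end{aligned}$$
Define a homomorphism $\mathfrak t_4\to\mathfrak t_3$ by
$$x_{12},x_{34}\mapsto a,\qquad x_{23},x_{14}\mapsto b,\qquad x_{13},x_{24}\mapsto-a-b .$$
It respects the relations, because disjoint edges have equal images and the images of the edges of each triangle sum to zero. It kills the three middle terms of $\delta u$, since their two arguments become proportional. Hence it sends $\delta u$ to $\sigma u+u$. ∎

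**Proposition 3.** The groups $H^3_2$, $H^3_3$, $H^4_3$ and $H^5_5$ are nonzero.

*Proof.* The dimensions in (3) and the traces in Lemma 1 determine the dimensions of the eigenspaces $N^{n,\pm}_d$ of $\sigma$.

In weight 2, the whole complex is $N^3_2=\mathbb Q$.

In weight 3, the complex is a single map $N^3_3\to N^4_3$ between two-dimensional spaces. By (4) it sends $N^{3,-}_3=\mathbb Q$ into $N^{4,-}_3=0$. So its kernel and cokernel are nonzero.

In weight 5, (4) shows that
$$N^{3,+}_5\longrightarrow N^{4,+}_5\longrightarrow N^{5,-}_5\longrightarrow N^{6,-}_5$$
is a direct summand of the complex. Its dimensions are
$$\tfrac{6+0}2=3,\qquad \tfrac{30+6}2=18,\qquad \tfrac{48-0}2=24,\qquad \tfrac{24-8}2=8 .$$
The first map is injective by Lemma 2, so the second has rank at most $18-3=15$. The kernel of the third has dimension at least $24-8=16$. Hence $H^5_5\ne0$. ∎

## 4. The fifth class, by a signed sum

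We first turn elements of $\mathfrak t_n$ into sums of words, on which the cofaces act by plain substitution.

Adjoin a label $0$ and put $X_i=x_{0i}$. The kernel $L$ of forgetting $0$ is the free Lie algebra on the $X_i$. We regard it as a subspace of $A=\mathbb Q\langle X_1,\dots,X_n\rangle$, and write $[A,A]$ for the linear span of commutators. A partial map of labels acts on these algebras by the substitution $\varphi^*X_i=\sum_{\varphi(a)=i}X_a$. This defines $\partial^i$ and $\delta$ on words.

For $u\in\mathfrak t_n$, let $u^{(i)}\in\mathfrak t_{\{0,\dots,n\}}$ be obtained by doubling the label $i$ into $i$ and $0$. The difference $u_i=u^{(i)}-u$ is killed by forgetting $0$, so it lies in $L$. Define
$$c(u)=\sum_i X_iu_i\in A,$$
and define $u_{ij}\in A$ by $u_i=\sum_jX_ju_{ij}$.

**Lemma 4.** Let $u\in\mathfrak t_n$ have weight at least 2.

1. $c(\delta u)=\delta c(u)$.
2. $c(u)$ is invariant under cyclic rotation of words.
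3. $\sum_iX_iu_{ii}\in[A,A]$.

*Proof.* (1) Extend a partial map $\varphi$ by $\varphi(0)=0$. Compatibility with composition gives $(\varphi^*u)_a=\varphi^*(u_{\varphi(a)})$ when $\varphi(a)$ is defined, and $(\varphi^*u)_a=0$ otherwise. Multiplying by $X_a$ and summing gives $c(\varphi^*u)=\varphi^*c(u)$.

(2) The operator $\operatorname{ad}u$ on $L$ extends to a derivation $D_u$ of $A$. The defining relations show that $u^{(i)}$ commutes with $X_i$, and that $u$ commutes with $\sum_iX_i$. In both cases it suffices to check generators $u$. Thus
$$D_uX_i=[X_i,u_i],\qquad \sum_i[X_i,u_i]=0 . \tag{5}$$
These identities hold in every weight. The second says that moving the first letter of each word to the end leaves $c(u)$ unchanged.

(3) Define a matrix $J(u)$ over $A$ by $D_uX_i=\sum_jX_jJ(u)_{ji}$. The Leibniz rule gives
$$J([u,v])=D_uJ(v)-D_vJ(u)+[J(u),J(v)].$$
Let $\theta(u)$ be the class of $\operatorname{tr}J(u)$ in $A/[A,A]$. Then
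$$\theta([u,v])=D_u\theta(v)-D_v\theta(u).$$
If $v$ has weight 1, then $\theta(v)$ is linear in the $X_i$, so $D_u\theta(v)=0$ by (5). By induction on weight, $\theta$ vanishes in all weights at least 2.

By (5), $J(u)_{ii}=u_i-u_{ii}X_i$. Each $u_i$ is a Lie polynomial of weight at least 2, so it lies in $[A,A]$. Hence $0=\theta(u)=-\sum_iX_iu_{ii}$ in $A/[A,A]$. ∎

**Proposition 5.** The group $H^6_5$ is nonzero.

*Proof.* We write a word by listing its indices. For a word $w$ in the alphabet $1,\dots,n$, let $\operatorname{sgn}w$ be its sign if it is a permutation of that alphabet, and $0$ otherwise. On words of length six in $1,\dots,6$, put
$$W(w)=\begin{cases}\operatorname{sgn}w,& w_1<w_2,\\ 0,&\text{otherwise.}\end{cases}$$
Extend both functions linearly. Since $N^7_5=0$, it suffices to show that $W\circ c$ vanishes on $\delta N^5_5$ but not on $N^6_5$.

*It vanishes on coboundaries.* Let $b$ be a word of length six in $1,\dots,5$. We claim that
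$$W(\delta b)=\begin{cases}-\operatorname{sgn}(b_2b_3b_4b_5b_6),&b_1=b_2,\\0,&b_1\ne b_2.\end{cases} \tag{6}$$

No permutation occurs in $\partial^0b$ or $\partial^6b$. For $1\le i\le5$, permutations occur in $\partial^ib$ only if $b$ contains $i$ twice and every other letter once. There are then exactly two, and they differ by exchanging $i$ and $i+1$. Their contributions to $W$ cancel unless these letters occupy the first two positions.

In that case, only the word beginning $i,i+1$ contributes. Its letter $i+1$ precedes the $i-1$ letters smaller than $i$, so its sign is $(-1)^{i-1}\operatorname{sgn}(b_2\cdots b_6)$. Multiplying by the coefficient $(-1)^i$ in $\delta$ proves (6).

For $u\in N^5_5$, Lemma 4(1) and (6) give
$$W(c(\delta u))=-\operatorname{sgn}\Big(\sum_iX_iu_{ii}\Big).$$
A 5-cycle is even, so $\operatorname{sgn}$ on five letters is invariant under rotation and vanishes on $[A,A]$. The right side is therefore zero by Lemma 4(3).

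*It is nonzero.* Put
$$f=[X_1,[[X_2,X_3],[X_4,X_5]]],\qquad v=f(x_{16},\dots,x_{56})\in N^6_5 .$$
Then $v_6=f(x_{16}+X_1,\dots,x_{56}+X_5)-v$. Forgetting the label $6$ shows that the terms of $v_6$ not containing $X_6$ sum to $f$. By Lemma 4(2), the part of $c(v)$ consisting of permutations is the sum of the six rotations of $fX_6$.

Let $w$ be a permutation of $1,\dots,5$. Put $\alpha_j=1$ if $w_j<w_{j+1}$, and $\alpha_j=0$ otherwise. A 6-cycle is odd, so the sum of $W$ over the rotations of $w6$ is $\operatorname{sgn}(w)\,g(w)$, where
$$g(w)=\alpha_1-\alpha_2+\alpha_3-\alpha_4+1 .$$
With $P=[X_2,X_3]$ and $R=[X_4,X_5]$, we have
$$f=X_1PR-X_1RP-PRX_1+RPX_1 .$$
In each of these four products, the coefficient of a word equals its sign. So it remains to add the values of $g$.

| product | words | values of $g$ | sum |
|---|---|---|---|
| $X_1PR$ | 12345, 13245, 12354, 13254 | 1, 2, 2, 3 | 8 |
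| $X_1RP$ | 14523, 14532, 15423, 15432 | 0, 1, 1, 2 | 4 |
| $PRX_1$ | 23451, 32451, 23541, 32541 | 2, 1, 1, 0 | 4 |
| $RPX_1$ | 45231, 45321, 54231, 54321 | 3, 2, 2, 1 | 8 |

Hence $W(c(v))=8-4-4+8=8\ne0$. ∎

## 5. Proof of (B)

Propositions 3 and 5 give five nonzero entries of $E^2$:
$$H^3_2,\qquad H^4_3,\qquad H^3_3,\qquad H^6_5,\qquad H^5_5 .$$
The total degree of $H^n_d$ is $d(k-1)+1-n$. So their degrees are those listed in (B), in the same order. We show that all five survive to $E^\infty$.

Suppose that a nonzero differential $d^r$ with $r\ge2$ starts at an entry with $n$ points and weight $d$. It ends at an entry with $n+r$ points and weight $d+s$, where $s\ge1$ and $r=1+s(k-1)\ge3$. By (1), $n+r\le d+s+1$, so
$$n\le d-s(k-2)<d .$$
Our five entries all have $n\ge d$, so no higher differential leaves them.

The inequality also forces $d\ge2$, and hence $n\ge3$ by (1). Thus the target has $n+r\ge6$ points, with equality only if $n=3$, $k=3$ and $s=1$. The only differential that could hit one of our entries is therefore
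$$d^3:H^3_4\longrightarrow H^6_5\qquad(k=3).$$

Reflect $\mathbb R^k$ in a hyperplane through the origin. Applied to all positions, tangent vectors and directions, this is an automorphism of $C^\bullet$. It fixes the straight knot, so it acts on the spectral sequence and commutes with the differentials. It has degree $-1$ on $S^k$. It therefore sends each $x_{ij}$ to $-x_{ij}$, and acts in weight $d$ by $(-1)^d$. In particular, it acts by $+1$ on the source of this $d^3$ and by $-1$ on the target. Hence $d^3=0$.

All five entries survive, which proves (B). ∎
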